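# A short proof of tightness and existence of invariant measures for the stochastic Wright equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Bosch, van Gaans and Verduyn Lunel proved that solutions of the stochastic Wright equation, in logarithmic coordinates, are bounded in probability and have tight segments, and that an invariant measure exists. We give a short proof of their theorem in its most general form. Averaging the equation over one delay interval bounds all positive exponential moments of the solution. The lower bound then reduces to one convergent series, and tightness follows directly from Kolmogorov's criterion. The proof also bounds moments of every order, uniformly in time.

## 1. Introduction

Let $W$ be a Brownian motion on a filtered probability space satisfying the usual conditions. Let $\mathcal C=C[-1,0]$ with the supremum norm $\|\cdot\|$, and write $x_t(\theta)=x(t+\theta)$, $\theta\in[-1,0]$. As in [2], *locally Lipschitz* means Lipschitz on bounded sets. A process $x$ is *bounded above in probability* if $\sup_t\mathbb P(x(t)>R)\to0$ as $R\to\infty$, and *bounded below in probability* if $-x$ is bounded above in probability.

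We study
$$
dx(t)=\big[c(x_t)-G(x(t-1))\big]\,dt+b(x_t)\,dW(t),\qquad x_0=\varphi, \tag{1}
$$
under the following hypotheses.

**(A)** The maps $b,c:\mathcal C\to\mathbb R$ are bounded and locally Lipschitz. The function $G:\mathbb R\to[0,\infty)$ is continuous, and $G(v)\to\infty$ as $v\to+\infty$.

**(B)** There are $\gamma,\lambda>0$ with $G(v)\le\gamma(1+e^{\lambda v})$ for all $v$, and $\limsup_{v\to-\infty}G(v)<\inf c$.

**Theorem.** *Assume (A), and let $\varphi$ be any $\mathcal F_0$-measurable random element of $\mathcal C$.*

1. *Equation (1) has a unique global solution, and $(x(t))_{t\ge-1}$ is bounded above in probability.*
2. *If (B) holds, then $(x(t))_{t\ge-1}$ is also bounded below in probability, $(x_t)_{t\ge0}$ is tight in $\mathcal C$, and (1) has an invariant probability measure on $\mathcal C$.*
3. *If $\|\varphi\|$ is bounded by a constant, then $\sup_t\mathbb E\,e^{px(t)}<\infty$ for every $p>0$. If (B) holds as well, then $\sup_t\mathbb E|x(t)|^p<\infty$ for every $p>0$.*

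The stochastic Wright equation in logarithmic coordinates is
$$
dx(t)=-r\big(e^{x(t-1)}-1\big)\,dt-a(x_t)\,dt+b(x_t)\,dW(t),\qquad r>0,\quad 0\le a\le\alpha .
$$
This is the case $G(v)=re^v$, $c=r-a$, and (B) holds when $\alpha<r$.

### Previous work

Parts 1 and 2 are due to van den Bosch, van Gaans and Verduyn Lunel. Their main theorem [1, Theorem 1.3] is the Wright case. Their general version [1, Theorem 4.5] has $c=r-a$ and an exponentially bounded $G$ with $G(-\infty)=0$. Both are contained in the statement above.

To my knowledge, theirs is the only previous proof. The same method is used for Mackey–Glass equations in [3]. Van den Bosch and Stavroulakis [4] recently gave a negative-moment argument for Mackey–Glass equations, and remark that it does not seem to apply to Wright's equation. Remark 2 below exhibits an obstruction.

The proof in [1] has three stages:

- It derives tail estimates for suprema of Itô processes, including reverse-time suprema, by a Dambis–Dubins–Schwarz time change. It sums these along logarithmic and linear thresholds (statements 3.3–3.10).
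- It combines these estimates with an analysis of excursions (Lemmas 4.1–4.4). The lower bound is split into six probability estimates.
- It obtains tightness and the invariant measure from a theorem of the companion paper [2].

### What is new

The contribution of this note is a much shorter proof, which also yields part 3.

The key is the averaged inequality (5). It compares $x(t)$ with the map $v\mapsto v-G(v)$ applied to earlier values of the solution. For Wright's equation this is, up to a constant, Ricker's population map [9] in logarithmic coordinates. The inequality shows that the feedback $G(x(t))$ is bounded in every $L^p$, with no analysis of upward excursions.

For the lower bound we decompose according to the last visit to a fixed level. This classical device also appears in [1, Lemma 4.4], and its combination with polynomial moments is in the spirit of Pemantle and Rosenthal [5]. Once the moments of the feedback are known, it takes a single estimate. The same moments give tightness.

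We use no result from [1]–[5]. The outside ingredients are all textbook material: two martingale inequalities, Kolmogorov's tightness criterion, and the basic existence theory and Markov property for stochastic delay equations.

## 2. Proof of the theorem

Under (A), equation (1) has a unique global solution, and its segments form a Markov process with a Feller semigroup $(P_t)$. This is the usual method of steps. It is recalled in the appendix because $G$ is only assumed continuous.

Fix $K,\beta>0$ with $c\le K$ and $|b|\le\beta$. Put
$$
g(t)=G(x(t)),\qquad M(t)=\int_0^t b(x_s)\,dW(s),
$$
with $g(t)=0$ for $t<-1$ and $M(t)=0$ for $t<0$. Almost surely, for all $0\le s\le t$,
$$
x(t)=x(s)+\int_s^t c(x_u)\,du-\int_{s-1}^{t-1}g(u)\,du+M(t)-M(s). \tag{2}
$$

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Constants $C,C_p$ may change from line to line but never depend on time variables. Since $d\langle M\rangle\le\beta^2dt$, for $s\le t$ we have
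$$
\mathbb E\big[e^{p(M(t)-M(s))}\,\big|\,\mathcal F_s\big]\le e^{p^2\beta^2(t-s)/2}\qquad(p>0,\ s\ge0), \tag{3}
$$
$$
\Big\|\sup_{s\le u\le t}|M(t)-M(u)|\Big\|_p\le C_p\sqrt{t-s}\qquad(p\ge1). \tag{4}
$$
Inequality (3) holds because $\exp(pM-\frac12p^2\langle M\rangle)$ is a supermartingale. Inequality (4) follows from the Burkholder–Davis–Gundy inequality [6, Ch. IV, §4].

**In Steps 1–3 we assume $\|\varphi\|\le L$ for a constant $L$.** From Step 2 on, statements about lower bounds, tightness and invariant measures assume (B).

### Step 1. The upper bound

Let $t\ge2$ and $s\in[t-2,t-1]$. Since $g\ge0$ and $[s-1,t-1]\supset[t-2,t-1]$, equation (2) gives
$$
x(t)\le x(s)+2K-\int_{t-2}^{t-1}g(u)\,du+M(t)-M(s).
$$
Averaging over $s\in[t-2,t-1]$ puts the state and the feedback at the same time:
$$
\boxed{\;x(t)\le 2K+\int_{t-2}^{t-1}\big[x(s)-G(x(s))+M(t)-M(s)\big]\,ds.\;} \tag{5}
$$

Fix $p>0$, and put $m(t)=\mathbb E\,e^{px(t)}$ and $A=e^{2pK+p^2\beta^2}$. Since $G\ge0$ and $G(+\infty)=\infty$, there is a constant $B$ such that
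$$
A\,e^{p(v-G(v))}\le B+\tfrac12e^{pv}\qquad\text{for all }v\in\mathbb R .
$$
By (5), Jensen's inequality for the integral over $s$, and (3),
$$
m(t)\le A\int_{t-2}^{t-1}\mathbb E\,e^{p(x(s)-G(x(s)))}\,ds\le B+\frac12\int_{t-2}^{t-1}m(s)\,ds\qquad(t\ge2).
$$
For $-1\le t\le2$ we have $x(t)\le L+2K+M(t)$, so $m(t)\le Ae^{pL}$. Induction over unit intervals gives
$$
\mathbb E\,e^{px(t)}\le\max\{Ae^{pL},\,2B\}\qquad\text{for all }t\ge-1. \tag{6}
$$

So far only (A) was used. The growth bound in (B) now gives
$$
\sup_t\|g(t)\|_p<\infty\qquad\text{for every }p\ge1. \tag{7}
$$

### Step 2. The lower bound

Put $c_0=\inf c$. By (B) there are $\delta>0$ and $R\ge L$ such that $G\le c_0-\delta$ on $(-\infty,-R]$. Fix $t\ge0$, and for integers $k\ge1$ define
$$
\xi_k=\delta+\int_{t-k-1}^{t-k+1}g(u)\,du+\sup_{t-k\le u\le t}|M(t)-M(u)| .
$$
By (4) and (7), $\|\xi_k\|_p\le C_p\sqrt k$, with $C_p$ independent of $t$ and $k$.

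Consider a path with $x(t)<-R$. Since $x(0)\ge-R$, there is a last time $\tau\in[0,t)$ with $x(\tau)=-R$. On $[\tau,t]$ we have $x\le-R$, so
$$
\int_{\tau-1}^{t-1}g(u)\,du\le\int_{\tau-1}^{t}g(u)\,du\le\int_{\tau-1}^{\tau}g(u)\,du+(c_0-\delta)(t-\tau).
$$
Identity (2) holds pathwise, so we may use it with $s=\tau$. With $k=\lceil t-\tau\rceil$ it gives
$$
0<-R-x(t)\le\int_{\tau-1}^{\tau}g(u)\,du+M(\tau)-M(t)-\delta(t-\tau)\le\xi_k-\delta k .
$$

Thus, whenever $D:=(-R-x(t))^+$ is positive, some $k$ satisfies both $\xi_k\ge D$ and $\xi_k\ge\delta k$. For every $q>0$ it follows that
$$
\mathbb E D^q\le\sum_{k\ge1}\mathbb E\Big[\xi_k^{\,q}\Big(\frac{\xi_k}{\delta k}\Big)^{q+4}\Big]\le C_q\sum_{k\ge1}\frac{k^{q+2}}{k^{q+4}}<\infty, \tag{8}
$$
uniformly in $t$.

Estimates (6) and (8) prove part 3. By Markov's inequality they also give boundedness in probability from above and from below, respectively.

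### Step 3. Tightness

By (2), (4) and (7), for $0\le s\le t\le s+1$,
$$
\|x(t)-x(s)\|_4\le C(t-s)+C\sqrt{t-s},\qquad\text{so}\qquad \mathbb E|x(t)-x(s)|^4\le C(t-s)^2 .
$$
Kolmogorov's criterion [6, Ch. XIII, §1] states that a family of continuous processes on a compact interval is tight if it satisfies such a bound with a common constant and its initial values are tight. By Steps 1 and 2, the values $x(t-1)$ are tight. Hence $(x_t)_{t\ge1}$ is tight in $\mathcal C$.

The family $(x_t)_{0\le t\le1}$ is tight for any continuous process. Indeed, $x|_{[-1,1]}$ lies with probability at least $1-\varepsilon$ in some compact set $S\subset C[-1,1]$. The set $\{f_t:f\in S,\ 0\le t\le1\}$ is a continuous image of $S\times[0,1]$, so it is compact.

### Step 4. General initial data and the invariant measure

Let $\varphi$ be arbitrary. Given $\varepsilon\in(0,1)$, choose $L$ with $\mathbb P(\|\varphi\|>L)<\varepsilon$, and put $\mathbb P_L=\mathbb P(\,\cdot\mid\|\varphi\|\le L)$. The conditioning event is in $\mathcal F_0$, so under $\mathbb P_L$ the process $M$ is still a martingale with the same quadratic variation. Steps 1–3 therefore apply under $\mathbb P_L$. Since $\mathbb P\le\mathbb P_L+\varepsilon$, boundedness in probability and tightness hold under $\mathbb P$.

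We finish with the Krylov–Bogoliubov argument. The measures
$$
\mu_T=\frac1T\int_0^T\mathbb P(x_t\in\cdot\,)\,dt
$$
are tight, so they converge weakly to a probability measure $\mu$ along some sequence $T\to\infty$. For bounded continuous $f$ and $s\ge0$, the Markov property gives
$$
|\mu_T(P_sf)-\mu_T(f)|\le\frac{2s\sup|f|}{T}.
$$
Since $P_sf$ is bounded and continuous, $\mu(P_sf)=\mu(f)$. So $\mu$ is invariant. ∎

## 3. The original variables, and two remarks

We also recover [1, Corollary 1.4].

**Corollary.** *Let $h:\mathcal C\to\mathbb R$ be locally Lipschitz with $h^2\le\sigma^2<2r$. Let $\varphi$ be an $\mathcal F_0$-measurable random element of $\mathcal C$ with $\varphi(0)>-1$ a.s. Then*
$$
dy(t)=-r\,y(t-1)(1+y(t))\,dt+(1+y(t))h(y_t)\,dW(t),\qquad y_0=\varphi,
$$
*has a unique global solution. It is bounded in probability and its segments are tight. Besides the Dirac mass at the constant $-1$, the equation has an invariant probability measure carried by the functions with values in $(-1,\infty)$.*

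*Proof.* The coefficients are locally Lipschitz, so there is a unique maximal solution. Up to its explosion time,
$$
1+y(t)=(1+\varphi(0))\exp\Big(-\int_0^t\big[r\,y(s-1)+\tfrac12h(y_s)^2\big]ds+\int_0^th(y_s)\,dW(s)\Big).
$$
Since $h$ is bounded, this excludes explosion on each successive unit interval. It also shows that $y(t)>-1$ for $t\ge0$.

The process $x(t)=\log(1+y(t+1))$, $t\ge-1$, solves (1) for the time-shifted filtration and Brownian motion, with
$$
G(v)=re^v,\qquad b(u)=h(e^u-1),\qquad c=r-\tfrac12b^2\ge r-\tfrac12\sigma^2>0 .
$$
So (A) and (B) hold. The continuous map $u\mapsto e^u-1$ carries solutions of this equation to solutions of the original one. It therefore transfers the invariant measure and gives tightness of $(y_t)_{t\ge1}$. The segments with $t\le1$ are handled as in Step 3, and tightness implies boundedness in probability. Finally, the constant $-1$ is a solution. ∎

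**Remark 1 (for Wright's equation, Step 1 needs no induction).** Here $K=r$ and $v-re^v\le-1-\log r$. So (5) gives, for every initial condition and all $t\ge2$,
$$
x(t)\le2r-1-\log r+\int_{t-2}^{t-1}\big(M(t)-M(s)\big)\,ds .
$$
By Jensen's inequality and (3), $\mathbb E\,e^{px(t)}\le e^{p(2r-1-\log r)+p^2\beta^2}$. Optimizing over $p$ gives a Gaussian upper tail that does not depend on the initial condition:
$$
\mathbb P\big(x(t)>2r-1-\log r+u\big)\le e^{-u^2/(4\beta^2)}\qquad(t\ge2,\ u\ge0).
$$

**Remark 2 (negative exponential moments can be infinite).** Take Wright's equation with deterministic $\varphi$, constant $a$ and constant $b\ne0$. On $[0,1]$, $x$ is a deterministic function plus $bW$. Hence
$$
Z=\int_0^1x(s)\,ds\qquad\text{and}\qquad N=x(1)+r-a+b\,(W(2)-W(1))
$$
are jointly Gaussian, and $Z$ is nondegenerate. By (2) and Jensen's inequality, $x(2)\le N-re^Z$. Since $\mathbb E[N\mid Z]$ is affine in $Z$,
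$$
\mathbb E\,e^{-px(2)}\ge\mathbb E\exp\big(p\,r\,e^Z-p\,\mathbb E[N\mid Z]\big)=\infty\qquad\text{for every }p>0 .
$$
So the polynomial moments in (8) cannot be replaced by exponential ones. In particular, bounds on negative moments of the population size $e^{x}$, of the kind used in [4], are not available for Wright's equation.

## Appendix. Well-posedness and the Feller property

On $[0,1]$, equation (1) reads
$$
x(t)=J(t)+\int_0^tc(x_s)\,ds+\int_0^tb(x_s)\,dW(s),\qquad J(t)=\varphi(0)-\int_0^tG(\varphi(s-1))\,ds .
$$
The term $J$ is a known, continuous, $\mathcal F_0$-measurable forcing, and $b,c$ are locally Lipschitz. The usual Picard iteration and truncation [7, Ch. 5], applied on the events $\{\|\varphi\|\le L\}$, give a unique solution. It does not explode because $b$ and $c$ are bounded. Repeating this on $[1,2],[2,3],\dots$ gives the unique global solution.

As usual [8, Ch. III], uniqueness and the independence of Brownian increments make $(x_t)$ a time-homogeneous Markov process. Its semigroup is $P_tf(\varphi)=\mathbb Ef(x_t^\varphi)$.

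For the Feller property, let $\varphi_n\to\varphi$ in $\mathcal C$, with solutions $x^n$ and $x$ driven by the same $W$. Since $G$ is uniformly continuous on bounded sets,
$$
\varepsilon_n:=\|\varphi_n-\varphi\|+\|G\circ\varphi_n-G\circ\varphi\|\to0 .
$$
For $\ell>\sup_n\|\varphi_n\|$, let $\rho_n$ be the first time at which $|x^n|$ or $|x|$ reaches $\ell$, and put
$$
\Delta_n(t)=\mathbb E\sup_{-1\le s\le t\wedge\rho_n}|x^n(s)-x(s)|^2 .
$$
Doob's inequality and the Lipschitz bounds on the ball of radius $\ell$ give
$$
\Delta_n(t)\le C\varepsilon_n^2+C_\ell\int_0^t\Delta_n(s)\,ds\qquad(0\le t\le1).
$$
By Gronwall's lemma, $\Delta_n(1)\to0$.

On $[0,1]$ the drift and noise coefficients are bounded uniformly in $n$. Doob's inequality therefore gives $\sup_n\mathbb P(\rho_n\le1)\le C/\ell^2$. Hence $x^n_t\to x_t$ in probability for each $t\le1$. So $P_t$ preserves bounded continuous functions for $t\le1$, and by the semigroup property for all $t$.

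## References

[1] M. van den Bosch, O. W. van Gaans, S. M. Verduyn Lunel, *Stochastic Wright's equation: existence of invariant measures*, arXiv:2605.09805 (2026).

[2] M. van den Bosch, O. W. van Gaans, S. M. Verduyn Lunel, *Existence of invariant probability measures for stochastic differential equations with finite time delay*, SIAM J. Appl. Dyn. Syst. 25 (2026); arXiv:2501.00141.

[3] M. van den Bosch, O. W. van Gaans, S. M. Verduyn Lunel, *Stochastic Mackey–Glass equations and other negative feedback systems: existence of invariant measures*, arXiv:2605.14134 (2026).

[4] M. van den Bosch, J. I. Stavroulakis, *Persistence in probability for stochastic delay equations with multiplicative noise*, arXiv:2610.21599 (2026).

[5] R. Pemantle, J. S. Rosenthal, *Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$*, Stochastic Process. Appl. 82 (1999), 143–155.

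[6] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[7] X. Mao, *Stochastic Differential Equations and Applications*, 2nd ed., Horwood, 2008.

[8] S.-E. A. Mohammed, *Stochastic Functional Differential Equations*, Pitman, 1984.

[9] W. E. Ricker, *Stock and recruitment*, J. Fish. Res. Board Canada 11 (1954), 559–623.
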